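\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\br}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

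\numberwithin{equation}{section}

\title[Facets of the $F$-positive cone]{Facets of the cone of $F$-positive symmetric functions and extremality of descent characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Billera, Thomas, and van Willigenburg [Adv.\ Math.\ 204 (2006), 204--240] conjectured that the facets of the cone of $F$-positive symmetric functions of degree $n$ are in bijection with the distinct ribbon Schur functions of degree $n$. We prove this conjecture. Equivalently, no ribbon Schur function is a nonnegative combination of the others. The proof uses only the coefficients indexed by partitions with at most $\Omega(n)+2$ parts, where $\Omega(n)$ is the number of prime factors of $n$, and so it also sharpens their classification of equal ribbon Schur functions. We then extend the result to the descent characters of every finite Coxeter group.
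\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S:intro}

Many families of combinatorial objects are enumerated by quasisymmetric functions that are \emph{$F$-positive}, meaning that their coefficients in Gessel's fundamental basis $F_\alpha$ are nonnegative. Sets of permutations counted by descent set give one example. Cohen--Macaulay posets give another, through Ehrenborg's encoding of the flag $h$-vector \cite{Ehrenborg96}. Further structure on the objects tends to place the enumerator in a Hopf subalgebra of $\QSym$, and the theory of combinatorial Hopf algebras \cite{ABS06, HK11} describes the linear equations that result. Once the equations are known, one wants to know the inequalities: which of the conditions ``the coefficient of $F_\alpha$ is nonnegative'' are still needed on the subalgebra?

In this paper we answer this question for the subalgebra $\Sym$ of symmetric functions. Let $\cone_n$ be the cone of $F$-positive symmetric functions of degree $n$. It contains the Schur-positive cone, in general strictly. The coefficient of $F_\alpha$ in a symmetric function $f$ is the scalar product of $f$ with the ribbon Schur function $r_\alpha$ \cite{Gessel84}, so
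\[
\cone_n=\{\,f \mid \langle f,r_\alpha\rangle\ge 0 \text{ for every composition $\alpha$ of $n$}\,\}.
\]
These are $2^{n-1}$ inequalities on a space whose dimension is only the number of partitions of $n$. Some of them coincide, because different compositions can have the same ribbon Schur function. We show that there is no other redundancy (Theorem~\ref{T:facets}). Thus $\cone_n$ has one facet for each distinct ribbon Schur function, and the number of facets is asymptotic to $2^{n-2}$. We also prove the corresponding statement for Solomon's descent characters of an arbitrary finite Coxeter group (Theorem~\ref{T:Coxeter}).

The cone $\cone_n$ was studied by Billera, Thomas, and van Willigenburg \cite{BTvW06}. They proved that $r_\alpha=r_\beta$ exactly when $\beta$ arises from $\alpha$ by reversing some factors in a factorization of $\alpha$. They also showed that the Schur functions are among the extreme rays of $\cone_n$, and they conjectured the description of the facets that is proved here. Their classification led to work on equalities among skew Schur functions \cite{RSvW07, MvW09} and ribbon Schur $Q$-functions \cite{BvW09}, and the distinct ribbon Schur functions were counted by Rubey \cite{Rubey10}. We are not aware of an earlier proof of the conjecture.

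The conjecture asks for more than the classification does. One has to rule out that $r_\alpha$ is an average of other ribbon Schur functions, and there are many linear relations among them. We treat such an average as a random composition and prove a rigidity theorem (Theorem~\ref{T:rigidity}): if a few coefficients of the random ribbon have the right expectations, then every outcome is obtained from $\alpha$ by reversing factors. The classification is the case with a single outcome, and we do not assume it.

We should say where the ingredients come from. We expand ribbons in the commutative image of the basis $\Upsilon$ of Hsiao and Karaali \cite[\S5.3]{HK11}. That basis is dual to the $\eta$-basis, which goes back to \cite{ABS06}, and it is closely related to the $\mathbf{ce}$-index of a poset (see \cite{BH01}). In it a composition becomes a word in the letters $\pm1$. The composition operation on words, and the idea of recovering a composition from its short coarsenings, are from \cite{BTvW06}. Lemma~\ref{L:FW} is an argument in the style of Fine and Wilf \cite{FW65}. The step that handles averages is the metric argument in Section~\ref{S:parts}.

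The paper has the following plan. Section~\ref{S:background} sets up the correspondence between ribbons and words. In Section~\ref{S:cone} we state the rigidity theorem and derive the description of the facets from it. Sections~\ref{S:parts} and~\ref{S:period} contain the proof of the rigidity theorem. Section~\ref{S:Coxeter} treats finite Coxeter groups.

\section{Background on ribbons and words}\label{S:background}

We work over $\RR$ and use the notation of \cite[Chapter~7]{EC2} for symmetric functions. We write $[n]=\{1,\ldots,n\}$, and $\Omega(n)$ denotes the number of prime factors of $n$, counted with multiplicity. This section introduces the expansion of ribbon Schur functions on which everything else rests.

\subsection{Ribbon Schur functions}

For a composition $\alpha$ of $n$, let $\Des(\alpha)\subseteq[n-1]$ be its set of proper partial sums. For $J=\{j_1<\cdots<j_k\}\subseteq[n-1]$, put $h_J=h_{j_1}h_{j_2-j_1}\cdots h_{n-j_k}$. The \emph{ribbon Schur function} of $\alpha$ is
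\begin{equation}\label{E:ribbon}
r_\alpha=\sum_{J\subseteq\Des(\alpha)}(-1)^{|\Des(\alpha)|-|J|}\,h_J .
\end{equation}
Since $\langle f,h_J\rangle$ is a monomial coefficient of $f$, inclusion--exclusion gives Gessel's formula \cite{Gessel84}
\begin{equation}\label{E:Gessel}
f=\sum_{\alpha}\langle f,r_\alpha\rangle\,F_\alpha
\end{equation}
for every symmetric function $f$ of degree $n$.

Let $q_n=\sum_{\lambda\vdash n}2^{\ell(\lambda)}m_\lambda$. Then $\langle q_n,h_J\rangle=2^{|J|+1}$, and \eqref{E:ribbon} yields
\begin{equation}\label{E:qn}
\langle q_n,r_\alpha\rangle=2\qquad\text{for every }\alpha .
\end{equation}
In particular, distinct ribbon Schur functions are never proportional.

\subsection{Words and the generators $t_k$}

Define symmetric functions $t_1,t_2,\ldots$ by
\begin{equation}\label{E:t}
1+\sum_{k\ge1}h_kz^k=\frac{1+T}{1-T},\qquad T=\sum_{k\ge1}t_kz^k .
\end{equation}
These are the commutative images of the elements $\Upsilon_k$ of \cite{HK11}. They generate $\Sym$ freely. We define $t_\lambda$ and $t_J$ in the same way as $h_\lambda$ and $h_J$.

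A \emph{word of size $n$} is a sequence $w=(w_1,\ldots,w_{n-1})$ of real numbers. It is a \emph{sign word} if every letter is $\pm1$, and then $\sgn(w)$ denotes the product of its letters. The \emph{reversal} $\rev{w}$ has letters $\rev{w}_c=w_{n-c}$. For $0\le i<j\le n$ we write $w[i,j]$ for the word $(w_{i+1},\ldots,w_{j-1})$ of size $j-i$. Put
\[
R(w)=\sum_{K\subseteq[n-1]}\Bigl(\prod_{c\in K}w_c\Bigr)t_K .
\]
For a list $\lambda=(\lambda_1,\ldots,\lambda_k)$ of positive integers with sum $n$, put
\[
\br{w}{\lambda}=\sum_{\sigma\in\perm_k}\ \prod_{i=1}^{k-1}w_{\lambda_{\sigma(1)}+\cdots+\lambda_{\sigma(i)}} .
\]
This is the coefficient of $t_\lambda$ in $R(w)$, multiplied by a positive constant that depends only on $\lambda$. Both $R(w)$ and $\br{w}{\lambda}$ are unchanged when $w$ is reversed.

The \emph{sign word of a composition} $\alpha$ has the letter $-1$ at the positions in $\Des(\alpha)$ and the letter $1$ elsewhere.

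\begin{prop}\label{P:expansion}
If $\eps$ is the sign word of $\alpha$, then $r_\alpha=2\sgn(\eps)R(\eps)$.
\end{prop}

\begin{proof}
By \eqref{E:t} we have $h_J=2^{|J|+1}\sum_{K\supseteq J}t_K$. Substitute this into \eqref{E:ribbon} and write $D=\Des(\alpha)$. The subset $K$ contributes $t_K$ times
\[
2(-1)^{|D|}\sum_{J\subseteq D\cap K}(-2)^{|J|}=2(-1)^{|D|}(-1)^{|D\cap K|}=2\sgn(\eps)\prod_{c\in K}\eps_c.\qedhere
\]
\end{proof}

\subsection{Composition of words}

Let $\gamma$ and $\delta$ be words of sizes $k$ and $p$. Their \emph{composition} $\gamma\circ\delta$ is the word of size $kp$ with the letter $\gamma_j$ at position $jp$ and the letter $\delta_i$ at every position congruent to $i$ modulo $p$, for $0<j<k$ and $0<i<p$. On sign words this is the operation of \cite{BTvW06}. It is associative, and the reversal of $\gamma\circ\delta$ is $\rev{\gamma}\circ\rev{\delta}$. The next lemma is the easy half of the classification in \cite{BTvW06}.

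\begin{lemma}\label{L:compose}
Reversing any of the factors of a sign word $w^1\circ\cdots\circ w^k$ changes neither $R$ nor $\sgn$.
\end{lemma}

\begin{proof}
The multiset of letters does not change, so neither does $\sgn$.

Let $\theta_\delta$ be the algebra endomorphism of $\Sym$ that sends $t_j$ to $R(0_j\circ\delta)$, where $0_j$ is the zero word of size $j$. Grouping the subsets $K$ by the multiples of $p$ that they contain shows that $R(\gamma\circ\delta)=\theta_\delta(R(\gamma))$. Hence $R(\rev{\gamma}\circ\delta)=R(\gamma\circ\delta)$. Taking $\gamma=w^1\circ\cdots\circ w^i$, we see that the first $i$ factors may be reversed simultaneously, for any $i$. These moves generate all the others.
\end{proof}

\begin{example}
Let $\gamma=\delta=(-1,1)$, the sign word of the composition $12$. Then $\gamma\circ\delta$ and $\rev{\gamma}\circ\delta$ have the letter $-1$ at the positions $\{1,3,4,7\}$ and $\{1,4,6,7\}$, respectively. Therefore $r_{12132}=r_{13212}$.
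\end{example}

\section{The cone of $F$-positive symmetric functions}\label{S:cone}

In this section we state the rigidity theorem and draw its consequences for $\cone_n$. A random word has finitely many outcomes, and we discard those of probability zero. Thus ``always'' means ``with probability one.''

\subsection{Rigidity of sign words}

\begin{definition}
Let $\eps$ be a sign word of size $n$. A random sign word $\eps'$ of size $n$ \emph{imitates} $\eps$ if
\[
\EE\,\br{\eps'}{\lambda}=\br{\eps}{\lambda}
\]
for every partition $\lambda$ of $n$ with at most $\Omega(n)+2$ parts.
\end{definition}

\begin{theorem}\label{T:rigidity}
If $\eps'$ imitates $\eps$, then there is a factorization $\eps=\eps^1\circ\cdots\circ\eps^k$ such that $\eps'$ is always obtained from $\eps$ by reversing some of the factors.
\end{theorem}

The proof occupies Sections~\ref{S:parts} and~\ref{S:period}. We give the applications first.

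\subsection{The facets of $\cone_n$}

Here is the main result of the paper. Part (c) is the conjecture of \cite{BTvW06}.

\begin{theorem}\label{T:facets}
Let $n\ge2$, and let $\alpha$ be a composition of $n$.
\begin{enumerate}
\item[(a)] There is an $f\in\cone_n$ in which the coefficient of $F_\beta$ is zero if and only if $r_\beta=r_\alpha$. One can choose $f$ in the span of $q_n$ and the $m_\lambda$ with $\ell(\lambda)\le\Omega(n)+2$.
\item[(b)] If $r_\alpha=\sum_\beta c_\beta r_\beta$ with all $c_\beta\ge0$, then $r_\beta=r_\alpha$ whenever $c_\beta>0$.
\item[(c)] The map $r_\alpha\mapsto\{f\in\cone_n\mid\langle f,r_\alpha\rangle=0\}$ is a bijection from the set of distinct ribbon Schur functions of degree $n$ to the set of facets of $\cone_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v(\beta)$ be the vector of coefficients of the $t_\lambda$ in $r_\beta$, for $\ell(\lambda)\le\Omega(n)+2$. Suppose that $v(\alpha)=\EE\,v(\beta)$ for a random composition $\beta$, and let $\eps$ and $\eps'$ be the sign words of $\alpha$ and $\beta$. By Proposition~\ref{P:expansion}, the coefficient of $t_n$ gives $\sgn(\eps)=\EE\sgn(\eps')$, so $\sgn(\eps')=\sgn(\eps)$ always. The remaining coefficients then say that $\eps'$ imitates $\eps$. By Theorem~\ref{T:rigidity} and Lemma~\ref{L:compose}, we always have $r_\beta=r_\alpha$.

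It follows that $v(\alpha)$ is a vertex of the convex hull of all the $v(\beta)$, and that $v(\beta)=v(\alpha)$ only if $r_\beta=r_\alpha$. So some affine function is nonnegative at every $v(\beta)$ and vanishes exactly when $r_\beta=r_\alpha$. We claim that this function has the form $\beta\mapsto\langle f,r_\beta\rangle$, with $f$ in the span described in (a). Its constant term is supplied by a multiple of $q_n$, by \eqref{E:qn}. For the linear part, note that $t_\lambda$ occurs in $h_\mu$ only if $\ell(\mu)\le\ell(\lambda)$. Hence taking the coefficient of $t_\lambda$ is the scalar product with a combination of the $m_\mu$ with $\ell(\mu)\le\ell(\lambda)$. Together with \eqref{E:Gessel}, this proves (a).

Part (b) follows by taking the scalar product of both sides with $f$.

For (c), observe that $\cone_n$ is full-dimensional, because it contains the Schur functions. Each of its facets therefore lies on one of the hyperplanes $r_\alpha^\perp$. The function $f$ in (a) lies on $r_\alpha^\perp$ and satisfies all the other inequalities strictly, so a neighborhood of $f$ in $r_\alpha^\perp$ is contained in $\cone_n$. Thus $r_\alpha^\perp$ supports a facet. Distinct ribbon Schur functions give distinct hyperplanes, by \eqref{E:qn}.
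\end{proof}

\begin{example}
There are six ribbon Schur functions of degree $4$, and they span a space of dimension five. The facet belonging to $r_{22}$ has in its relative interior the function
\[
s_4+s_{31}-s_{22}+2s_{211}+s_{1111}=F_4+F_{13}+F_{31}+F_{121}+2F_{112}+2F_{211}+F_{1111}.
\]
The relation $r_{22}+r_{211}=r_{121}+r_{31}$ shows that Theorem~\ref{T:facets}(b) does not extend to a sum of two ribbons on the left-hand side.
\end{example}

We record three consequences. The first sharpens the classification in \cite{BTvW06}.

\begin{corollary}
Let $\alpha$ and $\beta$ be compositions of $n$. If $h_\lambda$ has the same coefficient in $r_\alpha$ and $r_\beta$ for every $\lambda$ with at most $\Omega(n)+2$ parts, then the sign word of $\beta$ is obtained from that of $\alpha$ by reversing factors, and $r_\alpha=r_\beta$.
\end{corollary}

\begin{proof}
In the notation of the last proof, the hypothesis gives $v(\alpha)=v(\beta)$. So the sign word of $\beta$, viewed as a constant random word, imitates that of $\alpha$.
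\end{proof}

\begin{corollary}
The cone $\cone_n$ has $2^{n-2}+O(n2^{n/2})$ facets. If $n$ is prime, it has exactly $2^{n-2}+2^{\lfloor n/2\rfloor-1}$ facets.
\end{corollary}

\begin{proof}
Of the $2^{n-1}$ sign words, $2^{\lfloor n/2\rfloor}$ equal their reversals. For each divisor $p$ of $n$ with $1<p<n$, there are $2^{p+n/p-2}\le2^{n/2}$ words $\gamma\circ\delta$ with $\delta$ of size $p$. Every other word shares its ribbon Schur function only with its reversal.
\end{proof}

For general $n$, the exact number of facets is the number computed in \cite{Rubey10}.

\begin{corollary}
Let $w$ be a random element of $\perm_n$ such that permutations with the same descent set are equally likely. Suppose that the Robinson--Schensted shape of $w$ has the same distribution as that of a uniformly random permutation with descent composition $\alpha$. Then the descent composition $\beta$ of $w$ always satisfies $r_\beta=r_\alpha$.
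\end{corollary}

\begin{proof}
The number of permutations with descent composition $\beta$ and shape $\lambda$ is $f^\lambda\langle r_\beta,s_\lambda\rangle$, where $f^\lambda$ counts standard Young tableaux. Let $p_\beta$ be the probability of one permutation with descent composition $\beta$. The hypothesis says that $\sum_\beta p_\beta r_\beta$ is a positive multiple of $r_\alpha$, and Theorem~\ref{T:facets}(b) applies.
\end{proof}

\begin{remark}
Passing from $\Sym$ to its odd subalgebra corresponds, on the dual side, to setting $t_2=t_4=\cdots=0$; see \cite[\S5.3]{HK11}. This removes coefficients that our proof needs. We therefore obtain no information about the equality problem for ribbon Schur $Q$-functions posed in \cite{BvW09}.
\end{remark}

\section{Symmetric and antisymmetric parts of a word}\label{S:parts}

In this section we use the partitions with two and three parts to show that an imitation of $\eps$ can change letters only in mirror-image pairs.

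\subsection{Partitions with two or three parts}

Identify the positions of a word $w$ of size $n$ with the nonzero residues modulo $n$. The \emph{symmetric} and \emph{antisymmetric parts} of $w$ are
\[
s_a=\tfrac12(w_a+w_{-a}),\qquad d_a=\tfrac12(w_a-w_{-a}).
\]
If $w$ is a sign word, then exactly one of $s_a$ and $d_a$ is nonzero, and it equals $w_a$. Directly from the definition, we have
\begin{equation}\label{E:two}
\br{w}{a,n-a}=2s_a
\end{equation}
and, for positive $a_1,a_2,a_3$ with sum $n$,
\begin{equation}\label{E:three}
\br{w}{a_1,a_2,a_3}=\sum_{i\ne j}w_{a_i}w_{-a_j}=2\sum_{i<j}\bigl(s_{a_i}s_{a_j}-d_{a_i}d_{a_j}\bigr).
\end{equation}

\subsection{A pseudometric on the antisymmetric positions}

From now on $s,d$ refer to $\eps$, and $s',d'$ refer to $\eps'$.

\begin{prop}\label{P:types}
If $\eps'$ imitates $\eps$, then always $s'=s$. Consequently $d'_a=\pm d_a$ for every $a$.
\end{prop}

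\begin{proof}
Let $\Sigma^{\pm}=\{a\mid d_a=\pm1\}$ and $\Sigma=\Sigma^+\cup\Sigma^-$, so that $\Sigma^-=-\Sigma^+$. By \eqref{E:two} we have $\EE s'_a=s_a$ for all $a$. If $a\notin\Sigma$, then $s_a=\pm1$ is an extreme value, so $\eps'_a=\eps_a$ always.

For $a\in\Sigma$, let $\phi_a$ be the indicator of the event $\eps'_a\ne\eps_a$. We must show that $\phi_a=\phi_{-a}$ always. For $a,b\in\Sigma$, define
\[
\rho(a,b)=\Prob(\phi_a\ne\phi_b)+\Prob(\phi_{-a}\ne\phi_{-b}).
\]
This is a pseudometric on $\Sigma$ with $\rho(-a,-b)=\rho(a,b)$. Our goal is $\rho(a,-a)=0$.

For nonzero residues $a$ and $b$, put
\[
X(a,b)=\EE\bigl[\eps'_a\eps'_{-b}+\eps'_{-a}\eps'_b\bigr]-\bigl(\eps_a\eps_{-b}+\eps_{-a}\eps_b\bigr).
\]
Then $X(a,b)=X(b,a)=X(-a,-b)$. If $b\notin\Sigma$, then $X(a,b)=2\eps_b(\EE s'_a-s_a)=0$. If $a,b\in\Sigma$, then $\eps_a\eps_{-b}=\eps_{-a}\eps_b=-d_ad_b$, and hence
\[
X(a,b)=2\,d_ad_b\,\rho(a,-b).
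\]

Let $a,b,c$ be nonzero residues with sum zero. After negating all three if necessary, their representatives in $[n-1]$ have sum $n$. So \eqref{E:three} gives
\begin{equation}\label{E:cocycle}
X(a,b)+X(b,c)+X(c,a)=0 .
\end{equation}
Apply this with $a,b\in\Sigma^+$ and $c=-(a+b)$, which is nonzero. If $c\notin\Sigma$, the last two terms vanish. If $c\in\Sigma^+$, all three terms are nonnegative, so all three vanish. If $c\in\Sigma^-$, the last two terms are $-2\rho(b,a+b)$ and $-2\rho(a,a+b)$. Therefore
\begin{equation}\label{E:flow}
\rho(a,-b)=
\begin{cases}
\rho(a,a+b)+\rho(b,a+b)&\text{if }a+b\in\Sigma^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Now fix $a\in\Sigma^+$. Since $0\notin\Sigma^+$, there is a largest $j\ge1$ such that $a,2a,\ldots,ja$ all lie in $\Sigma^+$. By \eqref{E:flow} we have $\rho(a,-ja)=0$. If $j=1$, we are done. Otherwise put $b=(j-1)a$. The points $ja$ and $-a$ are at distance zero, so \eqref{E:flow} gives
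\[
\rho(a,-b)=\rho(a,ja)+\rho(b,ja)=\rho(a,-a)+\rho(b,-a)=\rho(a,-a)+\rho(a,-b).
\]
Hence $\rho(a,-a)=0$.
\end{proof}

\section{Periodicity}\label{S:period}

In this section we show that an imitation which is not simply $\eps$ or $\rev{\eps}$ forces $\eps$ to factor. Positions are again regarded as integers. We say that a function $f$ on a set of integers is \emph{$q$-periodic off $g\ZZ$} if $f(c)=f(c')$ whenever $c\equiv c'\pmod q$ and $c,c'\notin g\ZZ$.

\subsection{Two lemmas}

The first lemma produces a period.

\begin{lemma}\label{L:FW}
Let $f:[m-1]\to\RR$ be a nonzero function with $f(m-c)=-f(c)$, and let $\kappa$ be the least element of its support. Let $B\subseteq[m-1]$ be closed under $c\mapsto m-c$, with every element greater than $\kappa$. Assume that
\begin{equation}\label{E:FW}
f(a)+f(b)=0\quad\text{whenever }a+b+c=m,\quad a,b\in[m-1]\setminus B,\quad c\in B .
\end{equation}
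Let $g=\gcd(B\cup\{m\})$. Then $g>\kappa$, and $f$ is $g$-periodic off $g\ZZ$.
\end{lemma}

\begin{proof}
By the symmetry of $f$ and $B$, hypothesis \eqref{E:FW} gives the following two rules.
\begin{enumerate}
\item[(i)] If $y\in B\cup\{m\}$ and $c,\,y-c\in[m-1]\setminus B$, then $f(y-c)=-f(c)$.
\item[(ii)] If $y\in B$ and $c,\,c-y\in[m-1]\setminus B$, then $f(c)=f(c-y)$.
\end{enumerate}
Let $y_1<\cdots<y_k=m$ be the elements of $B\cup\{m\}$, and put $g_i=\gcd(y_1,\ldots,y_i)$. We prove by induction that there is an odd function $f_i$ on $\ZZ/g_i\ZZ$ such that $f_i(\kappa)\ne0$ and $f(c)=f_i(c)$ for all $0<c<y_i$ with $c\notin g_i\ZZ$. For $i=1$ this is rule (i).

Given $f_i$, put $y=y_{i+1}$. All elements of $B$ below $y$ are multiples of $g_i$. So rule (ii) with $y_i$, and induction on $c$, show that $f(c)=f_i(c)$ for all $0<c<y$ with $c\notin g_i\ZZ$. Rule (i) with $y$ now shows that $f_i(c-y)=f_i(c)$ whenever $c$ and $c-y$ are both nonzero in $\ZZ/g_i\ZZ$.

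Let $H$ be the subgroup of $\ZZ/g_i\ZZ$ generated by $y$. We have shown that $f_i$ is constant on each coset other than $H$, and also constant on $H\setminus\{0\}$. Being odd, it vanishes on $H$. Thus $f_i$ descends to the quotient by $H$, which is $\ZZ/g_{i+1}\ZZ$, and this defines $f_{i+1}$.

The case $i=k$ gives the periodicity. Since $f_k(\kappa)\ne0$, the residue of $\kappa$ in $\{0,\ldots,g-1\}$ is positive and lies in the support of $f$. By the minimality of $\kappa$, it follows that $\kappa<g$.
\end{proof}

The second lemma compares a prefix of a word with a suffix. Call a list of positive integers \emph{$g$-free} if no proper nonempty sublist has its sum in $g\ZZ$.

\begin{lemma}\label{L:peel}
Let $m$ and $y$ be multiples of $g$ with $0<y<m$. Let $w$ and $w'$ be words of size $m$ that agree at all positions outside $g\ZZ$, and suppose that $w'_{m-y}-w_{m-y}=-(w'_y-w_y)$. Then for every $g$-free partition $\lambda$ of $m-y$,
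\[
\br{w'}{y,\lambda}-\br{w}{y,\lambda}=(w'_y-w_y)\bigl(\br{w[y,m]}{\lambda}-\br{w[0,m-y]}{\lambda}\bigr).
\]
\end{lemma}

\begin{proof}
Consider an ordering of the list $(y,\lambda)$. If the part $y$ comes first, the only proper partial sum in $g\ZZ$ is $y$. If it comes last, the only one is $m-y$. In all other cases there is none. So the left-hand side equals
\[
(w'_y-w_y)\br{w[y,m]}{\lambda}+(w'_{m-y}-w_{m-y})\br{w[0,m-y]}{\lambda}.\qedhere
\]
\end{proof}

\subsection{Admissible divisors and witnesses}\label{SS:witness}

Suppose that $\eps'$ imitates $\eps$ and that $d\ne0$. Let $\kappa$ be the least position with $d_\kappa\ne0$. By Proposition~\ref{P:types} we have $d'_\kappa=\pm d_\kappa$. Reversal fixes $s'$, negates $d'$, and preserves every $\br{\eps'}{\lambda}$. After reversing some outcomes, we may therefore assume that $d'_\kappa=d_\kappa$ always. Let
\[
B=\{\,c\mid\Prob(\eps'_c\ne\eps_c)>0\,\}.
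\]
By Proposition~\ref{P:types}, the set $B$ lies in the support of $d$ and is closed under $c\mapsto n-c$. All of its elements are greater than $\kappa$. Throughout this subsection we assume that $B\ne\emptyset$.

\begin{definition}
A divisor $g$ of $n$ is \emph{admissible} if $g>\kappa$, if $B\subseteq g\ZZ$, and if $d$ is $g$-periodic off $g\ZZ$. A \emph{witness} for an admissible $g$ is a pair $(\ell,y)$ of multiples of $g$, with $0<y<\ell\le n$ and $2y\ne\ell$, that has the following properties.
\begin{enumerate}
\item[(W1)] We have $\eps_c-\eps_{\ell-c}=2d_c$ for all $0<c<\ell$ with $c\notin g\ZZ$.
\item[(W2)] For $z=y$ and for $z=\ell-y$, we have $\br{\eps[0,\ell-z]}{\lambda}=\br{\eps[z,\ell]}{\lambda}$ for every $g$-free partition $\lambda$ of $\ell-z$ with at most $\Omega(g)+2$ parts.
\end{enumerate}
\end{definition}

If $(\ell,y)$ is a witness for $g$, then so is $(\ell,\ell-y)$. A witness for $g$ is also a witness for every admissible divisor of $g$.

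\begin{lemma}\label{L:start}
The number $g_0=\gcd(B\cup\{n\})$ is admissible, and $(n,y)$ is a witness for $g_0$ for every $y\in B$.
\end{lemma}

\begin{proof}
Let $a+b+c=n$, with $c\in B$ and $a,b\in[n-1]\setminus B$. By \eqref{E:three} and Proposition~\ref{P:types},
\[
(\EE d'_c-d_c)(d_a+d_b)=0 .
\]
The first factor is nonzero, because $d'_c=\pm d_c$ and the minus sign has positive probability. So Lemma~\ref{L:FW} applies to $d$ and $B$, and $g_0$ is admissible.

Let $y\in B$. Then $2y\ne n$ because $d_y\ne0$, and (W1) is the definition of $d$. Since $g_0$ is a proper divisor of $n$, we have $\Omega(g_0)+3\le\Omega(n)+2$. Thus the imitation hypothesis covers $(y,\lambda)$ for every $\lambda$ that occurs in (W2). Apply Lemma~\ref{L:peel} to $w=\eps$ and $w'=\eps'$, and take expectations. As $\EE\eps'_y\ne\eps_y$, we obtain (W2) for $z=y$. The same argument applies to $n-y\in B$.
\end{proof}

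An admissible divisor makes the antisymmetric part of $\eps$ periodic, but we need the whole word to be periodic. The next lemma shows that any failure leads to a smaller admissible divisor.

\begin{lemma}\label{L:descend}
Let $(\ell,y)$ be a witness for an admissible $g$. Put $m=\ell-y$ and
\[
Y=\{\,c\in[m-1]\setminus g\ZZ\mid\eps_c\ne\eps_{c+y}\,\}.
\]
If $Y\ne\emptyset$, then $g'=\gcd(Y\cup\{g\})$ is an admissible proper divisor of $g$, and $(m,y')$ is a witness for $g'$ for every $y'\in Y$.
\end{lemma}

\begin{proof}
Let $D$ be the $g$-periodic function on $\ZZ$ that vanishes on $g\ZZ$ and agrees with $d$ on $[n-1]\setminus g\ZZ$. It is odd, and $\kappa$ is the least positive element of its support. Consider the words $u=\eps[0,m]$ and $v=\eps[y,\ell]$ of size $m$. Define $\eta:[m-1]\to\{0,\pm1\}$ by
\[
\eta(c)=\tfrac12(u_c-v_c)=\tfrac12(\eps_c-\eps_{c+y})\quad\text{for }c\notin g\ZZ,
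\]
and $\eta(c)=0$ for $c\in g\ZZ$. Its support is $Y$.

\emph{Step 1: the three-part relation.} Let $c\in[m-1]\setminus g\ZZ$. If $D(c)\ne0$, then $u_c=v_c=D(c)$ and $u_{m-c}=v_{m-c}=-D(c)$. If $D(c)=0$, then (W1) gives $v_c=\eps_{c+y}=\eps_{\ell-c-y}=u_{m-c}$, and likewise $v_{m-c}=u_c$. It follows that $\eta(m-c)=-\eta(c)$, and that $D$ and $\eta$ have disjoint supports. It also follows that, off $g\ZZ$, the words $u$ and $v$ have the same symmetric part, while their antisymmetric parts are $D+\eta$ and $D-\eta$.

A triple of positive integers $a_1,a_2,a_3\notin g\ZZ$ with sum $m$ is $g$-free, and $\Omega(g)+2\ge3$. So (W2) and \eqref{E:three} give
\begin{equation}\label{E:cross}
\sum_{i\ne j}D(a_i)\,\eta(a_j)=0
\end{equation}
for every such triple.

\emph{Step 2: every element of $Y$ is greater than $\kappa$.} We have $\eta(\kappa)=0$ because $D(\kappa)\ne0$. Let $0<c<\kappa$, and let $h$ be a multiple of $g$ with $0\le h<m$. Apply \eqref{E:cross} to the triple $(\kappa-c,\ c+h,\ m-\kappa-h)$. The function $D$ vanishes at the first two entries and not at the third, so $\eta(c+h)=-\eta(\kappa-c)$. Thus $\eta$ is constant on the residue class of $c$ modulo $g$.

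The same reasoning applies to the witness $(\ell,m)$ and its function $\eta^*(x)=\frac12(\eps_x-\eps_{x+m})$ on $[y-1]\setminus g\ZZ$. Now translation by $y$ modulo $\ell$ permutes the positions $x\in[\ell-1]$ with $x\equiv c\pmod g$. Hence the differences $\eps_x-\eps_{(x+y)\bmod\ell}$ have sum zero. The $m/g$ positions below $m$ each contribute $2\eta(c)$, and the $y/g$ positions above $m$ each contribute $-2\eta^*(c)$. Therefore $m\,\eta(c)=y\,\eta^*(c)$. Both values lie in $\{0,\pm1\}$ and $m\ne y$, so $\eta(c)=0$.

\emph{Step 3: $g'$ is admissible.} We apply Lemma~\ref{L:FW} to the restriction of $D$ to $[m-1]$ and the set $B'=Y\cup(g\ZZ\cap[m-1])$. By Step~2, all elements of $B'$ are greater than $\kappa$. Let $a+b+c=m$, with $c\in B'$ and $a,b\in[m-1]\setminus B'$. If $c\in g\ZZ$, then $D(a)+D(b)=0$ because $D$ is odd and $g$-periodic. If $c\in Y$, the same equation follows from \eqref{E:cross}.

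Since $\gcd(B'\cup\{m\})=g'$, the lemma shows that $g'>\kappa$ and that $D$ is $g'$-periodic off $g'\ZZ$ on $[m-1]$. The latter then holds on all of $\ZZ$, because $D$ has period $g$ and $m\ge g$. So $g'$ is admissible. It is a proper divisor of $g$ because $Y$ is nonempty and disjoint from $g\ZZ$.

\emph{Step 4: the new witnesses.} Let $y'\in Y$. Then $m-y'\in Y$, and $2y'\ne m$ because $\eta(m-y')=-\eta(y')\ne0$. Off $g'\ZZ$ the antisymmetric part of $u$ is $D+\eta=d$, which is (W1) for $(m,y')$.

Let $\lambda$ be a $g'$-free partition of $m-y'$ with at most $\Omega(g')+2$ parts. The list $(y',\lambda)$ has at most $\Omega(g)+2$ parts. It is $g$-free: the sums $y'$ and $m-y'$ lie outside $g\ZZ$, and every other proper nonempty sublist has its sum outside $g'\ZZ$. Hence $\br{v}{y',\lambda}=\br{u}{y',\lambda}$, by (W2) for $(\ell,y)$.

The words $u$ and $v$ agree off $g'\ZZ$, and $v_{m-y'}-u_{m-y'}=-(v_{y'}-u_{y'})\ne0$. Lemma~\ref{L:peel} now gives $\br{\eps[y',m]}{\lambda}=\br{\eps[0,m-y']}{\lambda}$. The same argument applies to $m-y'$, and this proves (W2) for $(m,y')$.
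\end{proof}

\begin{prop}\label{P:period}
There is a divisor $g$ of $n$, with $1<g<n$, such that $B\subseteq g\ZZ$ and $\eps$ is $g$-periodic off $g\ZZ$.
\end{prop}

\begin{proof}
We maintain an admissible divisor $g$ and a list $(\ell_1,y_1),\ldots,(\ell_k,y_k)$ of witnesses for it. Writing $e_i=\gcd(n,y_1,\ldots,y_i)$, with $e_0=n$, we require that $e_{i-1}$ divide $\ell_i$ for each $i$, and that $e_k=g$. Lemma~\ref{L:start} provides a first such list, with $g=g_0$.

Suppose that the set $Y$ of Lemma~\ref{L:descend} is nonempty for some $(\ell_i,y_i)$ or $(\ell_i,\ell_i-y_i)$. Then we replace $g$ by $g'$ and append the witnesses $(m,y')$ for $y'\in Y$. The requirements persist, because $m$ is a multiple of the old $g$. Since $g$ decreases at each step, the process stops, and at that point $1\le\kappa<g\le g_0<n$.

When it stops, all these sets $Y$ are empty. So for each $i$, the word $\eps[0,\ell_i]$, viewed as a function on the residues modulo $\ell_i$ that lie outside $g\ZZ$, is invariant under translation by $y_i$.

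We show by induction that $\eps$ is $e_i$-periodic off $g\ZZ$. This is trivial for $i=0$. If it holds for $i-1$, then off $g\ZZ$ the word $\eps$ is given by a function on the residues modulo $e_{i-1}$. Since $e_{i-1}$ divides $\ell_i$, that function is invariant under translation by $y_i$. Hence it is invariant under translation by $e_i=\gcd(e_{i-1},y_i)$. The case $i=k$ is the assertion.
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem~\ref{T:rigidity}]
We use induction on $n$. If $d=0$, then $\eps'=\eps$ always, by Proposition~\ref{P:types}. Otherwise normalize $\eps'$ as in \S\ref{SS:witness}. This is harmless, because reversing a word reverses all of its factors. If $B=\emptyset$, then $\eps'=\eps$ always, and the factorization with one factor will do.

If $B\ne\emptyset$, take $g$ as in Proposition~\ref{P:period}. Then
\[
\eps=\gamma\circ\delta\qquad\text{and}\qquad\eps'=\gamma'\circ\delta,
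\]
where $\delta$ is a fixed sign word of size $g$, the sign word $\gamma$ has size $n/g<n$, and $\gamma'$ is random. For a partition $\mu$ of $n/g$, let $g\mu$ be the partition obtained by multiplying each part by $g$. Then $\br{\gamma}{\mu}=\br{\eps}{g\mu}$ and $\br{\gamma'}{\mu}=\br{\eps'}{g\mu}$. Since $\Omega(n/g)\le\Omega(n)$, it follows that $\gamma'$ imitates $\gamma$.

By induction there is a factorization $\gamma=\gamma^1\circ\cdots\circ\gamma^j$ such that $\gamma'$ is always obtained by reversing some of its factors. Then $\eps=\gamma^1\circ\cdots\circ\gamma^j\circ\delta$ is the required factorization.
\end{proof}

\section{Descent characters of finite Coxeter groups}\label{S:Coxeter}

Ribbon Schur functions are the type $A$ case of a construction of Solomon \cite{Solomon68}. In this section we show that Theorem~\ref{T:facets}(b) holds in every type. Type $A$ is the only difficult case.

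\subsection{Definitions}

Let $(W,S)$ be a finite Coxeter system with longest element $w_0$. For $J\subseteq S$, let $\pi_J$ be the permutation character of $W$ on the cosets of the parabolic subgroup $W_{S\setminus J}$. The \emph{descent character} of $I\subseteq S$ is
\[
\chi_I=\sum_{J\subseteq I}(-1)^{|I|-|J|}\,\pi_J .
\]
For $W=\perm_n$, the Frobenius characteristic sends $\pi_J$ to $h_J$ and $\chi_I$ to the ribbon Schur function with descent set $I$.

Write $J\sim J'$ if $W_{S\setminus J}$ and $W_{S\setminus J'}$ are conjugate. This implies that $|J|=|J'|$ and that the two subgroups have the same Coxeter type. We use two standard facts.

First, $\pi_J$ depends only on the class of $J$, and the characters belonging to different classes are linearly independent \cite{Solomon76}. In particular, $\chi_{w_0Iw_0}=\chi_I$.

Second, $\{s\}\sim\{s'\}$ if and only if $s'\in\{s,w_0sw_0\}$. Indeed, in the reflection representation $W_{S\setminus\{s\}}$ fixes a line. Its two rays are conjugate to the edges of the fundamental chamber indexed by $s$ and by $w_0sw_0$, and distinct edges of the chamber are not conjugate.

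\subsection{Extremality}

\begin{theorem}\label{T:Coxeter}
Let $W$ be a finite Coxeter group. If $\chi_I=\sum_{I'\subseteq S}c_{I'}\chi_{I'}$ with all $c_{I'}\ge0$, then $\chi_{I'}=\chi_I$ whenever $c_{I'}>0$. Thus every descent character spans an extreme ray of the cone that the descent characters generate.
\end{theorem}

\begin{proof}
The linear functional $\pi_J\mapsto2^{|J|}$ is well defined and takes the value $1$ on every descent character. So the $c_{I'}$ sum to $1$, and we can write $\chi_I=\EE\chi_{I'}$ for a random subset $I'$.

If $W$ is a product of two Coxeter groups, then its descent characters are outer products of descent characters of the factors. Applying the functional to one factor gives a relation of the same kind for the other. We may therefore assume that $W$ is irreducible. By Theorem~\ref{T:facets}(b), we may also assume that it is not of type $A$.

The coefficient of $\pi_\emptyset$ shows that always $|I'|\equiv|I|\pmod2$. Comparing the other coefficients, we find that for every union $\mathcal J$ of classes,
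\begin{equation}\label{E:classes}
\EE\,\#\{J\in\mathcal J\mid J\subseteq I'\}=\#\{J\in\mathcal J\mid J\subseteq I\}.
\end{equation}
Taking for $\mathcal J$ all subsets of size one, and then all subsets of size two, shows that $|I'|$ has mean $|I|$ and variance zero. So $|I'|=|I|$ always.

Next take for $\mathcal J$ a single class of singletons. This shows that $I'$ agrees with $I$ on every orbit $\{s,w_0sw_0\}$ that is contained in $I$ or disjoint from $I$. Call the remaining orbits \emph{split}. If at most one orbit is split, then $|I'|=|I|$ forces $I'\in\{I,w_0Iw_0\}$, and we are done. Outside types $A$ and $E_6$ there is at most one orbit of size two, so only $E_6$ remains.

Label the diagram of $E_6$ as the path $1,3,4,5,6$ with the node $2$ attached to $4$. We may assume that both orbits $\{1,6\}$ and $\{3,5\}$ are split. The only $J$ for which $S\setminus J$ has type $D_4$ is $\{1,6\}$. By \eqref{E:classes}, the set $I'$ never contains $\{1,6\}$. Since $\EE\,|I'\cap\{1,6\}|=1$, it always contains exactly one of $1$ and $6$. It then contains exactly one of $3$ and $5$, because $|I'|=|I|$.

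The sets $J$ for which $S\setminus J$ has type $A_4$ are $\{1,2\}$, $\{2,6\}$, $\{1,3\}$, and $\{5,6\}$. The sets $I$ and $I'$ contain equally many of the first two. By \eqref{E:classes}, the event that $I'$ contains $\{1,3\}$ or $\{5,6\}$ has probability $1$ if $I$ contains one of these sets, and probability $0$ otherwise. In either case $I'\in\{I,w_0Iw_0\}$ always.
\end{proof}

\end{document}
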